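\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\title{Mixing of $O(N)$ Spin Systems in Arbitrary Fields\\ up to the Tree Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spins on the unit sphere of $\R^N$, coupled along the edges of a graph by the kernel $e^{\beta x\cdot y}$, form the XY model ($N=2$), the Heisenberg model ($N=3$) and their higher dimensional analogues. On graphs of maximum degree $\Delta$, the Glauber dynamics is known to mix rapidly when $\beta\Delta<N$. The critical point suggested by the regular tree is the larger number $\beta_c$ solving $(\Delta-1)I_{N/2}(\beta_c)/I_{N/2-1}(\beta_c)=1$. For every $N\ge2$ and all sufficiently large $\Delta$, we show that $\beta_c$ is the exact threshold on graphs with few short cycles, and that no external field can lower it. For $\beta<\beta_c$ the covariance is bounded, entropy factorizes and the mixing time is $O(n\log n)$, uniformly over all site-dependent fields and all orthogonal twists of the couplings. For $\beta\ge\beta_c$ the rescaled spectral gap of the ferromagnet tends to zero along every locally tree-like sequence of regular graphs. The main tool is a bound on the total influence of the boundary of a tree, with the exact rate given by the Bessel ratio.
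\end{abstract}

\section{Introduction}

Markov random fields with values on a sphere arise in magnetism, directional statistics and angular synchronization. The basic example assigns a unit vector $\sigma_v\in\R^N$ to each vertex of a graph, with weight $e^{\beta\sigma_u\cdot\sigma_v}$ on each edge and $e^{h_v\cdot\sigma_v}$ at each vertex. The standard sampler is the Glauber dynamics, which redraws one spin at a time from its conditional law. The question is for which $\beta$ this chain mixes rapidly. It matters that the answer be uniform in the fields $h_v$, because conditioning on spins or on noisy observations produces fields over which one has no control.

For the Ising model ($N=1$) the answer is known. Mossel and Sly \cite{MS}, using the tree representation of Weitz \cite{Weitz}, proved rapid mixing in arbitrary fields on all graphs of maximum degree $\Delta$ when $(\Delta-1)\tanh\beta<1$. Bauerschmidt and Dagallier \cite{BD} obtained a logarithmic Sobolev inequality up to the critical point from the inequality of Ding, Song and Sun \cite{DSS}. Both arguments use the fact that fields can only weaken correlations between Ising spins.

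For $N\ge2$ the role of $\tanh\beta$ is played by $\rho(\beta)=I_{N/2}(\beta)/I_{N/2-1}(\beta)$. Pemantle and Steif \cite{PS} showed that the solution $\beta_c$ of $(\Delta-1)\rho(\beta_c)=1$ is the threshold for a robust phase transition on the $\Delta$-regular tree. Results on the dynamics stop short of it. Bauerschmidt and Bodineau \cite{BB} proved a logarithmic Sobolev inequality when the spectrum of the coupling matrix has width less than $N$, and Anari, Koehler and Vuong \cite{AKV} refined this condition. Leake and Li \cite{LL} recently reached $\beta\Delta<N$ on all graphs. Miao \cite{Miao} gave a sampler of a different kind for the zero-field XY model up to $\beta_c$. Since $\beta_c>N/(\Delta-1)$, the interval $[N/\Delta,\beta_c)$ was left open for the Glauber dynamics. This interval is short when $\Delta$ is large, but it is where the susceptibility of the tree diverges, and no estimate that loses a fixed factor per edge can cover it.

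In this paper we close the gap for large degrees on graphs with few short cycles. There are three contributions.

The first is a bound on trees that holds in arbitrary fields: the total influence of the vertices at depth $R$ on the root is at most a constant times $\{(\Delta-1)\rho(\beta)\}^R$. The difficulty is that fields on the neighbors of a vector spin can create a preferred axis for it, so that an edge may transmit more than $\rho(\beta)$. We therefore do not bound paths one at a time. A field that makes a vertex anisotropic also weakens the branch on which it acts, and we construct a weight that sets one effect against the other.

The second is the consequence for the dynamics. Below $\beta_c$ we obtain a covariance bound, approximate factorization of entropy and $O(n\log n)$ mixing, all uniform in the fields. The passage from trees to graphs adapts arguments for finite spin spaces by Chen, Liu, Mani and Moitra \cite{CLMM} and by Chen, Feng, Guo, Zhang and Zou \cite{CFGZZ}. The passage from covariance to entropy is the localization method of Chen and Eldan \cite{CE}; see also \cite{BD}.

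The third is a converse at every $\beta\ge\beta_c$. It identifies $\beta_c$ as the exact threshold on random regular graphs.

These results fall short of a full analogue of \cite{MS} in two respects. We require $\Delta\ge\Delta_0(N)$, and we allow only of order $\sqrt\Delta$ independent cycles in each ball of a fixed large radius. We prove nothing new for small degrees or for graphs such as $\mathbb{Z}^d$.

Section~\ref{sec:model} fixes the notation and Section~\ref{sec:main} states the theorems. Section~\ref{sec:tree} develops the estimates on trees. The proofs are collected in Section~\ref{sec:proofs}, and the facts about Bessel functions that they use are established in Section~\ref{sec:bessel}.

\section{Model and Notations}\label{sec:model}

Let $N\ge2$ and let $\omega$ be the uniform probability measure on $\Sp$. Let $G=(V,E)$ be a simple graph with $n$ vertices and maximum degree at most $\Delta$, and put $b=\Delta-1$. Given $\beta\ge0$, fields $h_v\in\R^N$ and orthogonal matrices $Q_{uv}=Q_{vu}^T$, define
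\begin{equation}\label{eq:model}
\mu(d\sigma)\propto\exp\Big\{\beta\sum_{\{u,v\}\in E}\sigma_u\cdot Q_{uv}\sigma_v+\sum_{v\in V}h_v\cdot\sigma_v\Big\}\prod_{v\in V}\omega(d\sigma_v).
\end{equation}
The \emph{zero-field ferromagnet} is the case $h_v=0$, $Q_{uv}=I$. Conditioning on some spins gives a model of the same form on a subgraph, with different fields.

One step of the Glauber dynamics picks a vertex uniformly and redraws its spin given all the others. We write $t_{\rm mix}(\epsilon)$ for the number of steps needed to come within $\epsilon$ of $\mu$ in total variation from the worst starting point. Let $\Ent_\mu f=\mu[f\log f]-\mu[f]\log\mu[f]$, and let $\Ent_v$ and $\Var_v$ denote entropy and variance in $\sigma_v$ given the other spins. The Poincar\'e constant $P(\mu)$ is the least $P$ with $\Var_\mu f\le P\sum_v\mu[\Var_vf]$ for all $f$. The spectral gap of the dynamics is $1/(nP(\mu))$. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$.

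The number $\rho(\beta)=I_{N/2}(\beta)/I_{N/2-1}(\beta)$ is the eigenvalue on linear functions of the Markov kernel proportional to $e^{\beta x\cdot y}\omega(dy)$. It increases from $0$ to $1$, and $\beta_c$ is defined by $b\rho(\beta_c)=1$.

The \emph{excess} of a connected graph is the number of edges outside a spanning tree. Balls are understood as induced subgraphs. Let $\mathcal G(\Delta,L)$ be the class of graphs of maximum degree at most $\Delta$ in which every ball of radius $L$ has excess at most
\[
r=\big\lfloor\sqrt{b/(512N)}\big\rfloor .
\]
This class is closed under taking subgraphs, and contains all such graphs of girth greater than $2L+1$.

For a bounded function $f$ on $\Sp$, write $\|f\|$ for its supremum norm and $\osc f=\sup f-\inf f$. Decompose
\[
f(y)=\int f\,d\omega+\ell(f)\cdot y+f^\perp(y),\qquad \ell(f)=N\int yf(y)\,\omega(dy).
\]
The map $f\mapsto f^\perp$ is bounded in $\|\cdot\|$ and commutes with taking even and odd parts. Also $\osc f\le2|\ell(f)|+2\|f^\perp\|$.

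\section{Convergence of the dynamics}\label{sec:main}

\subsection{General theorem}

\begin{theorem}\label{th:main}
For every $N\ge2$ there is $\Delta_0$ with the following property. If $\Delta\ge\Delta_0$ and $0<\beta<\beta_c$, there are constants $L$ and $C_*$, depending only on $(N,\Delta,\beta)$, such that for all $G\in\mathcal G(\Delta,L)$, all $(h_v)$ and all $(Q_{uv})$:
\begin{enumerate}
\item[(i)] the covariance matrix of $\sigma\in\R^{Nn}$ under $\mu$ has operator norm at most $C_*$;
\item[(ii)] $\Ent_\mu f\le C_*\sum_v\mu[\Ent_vf]$ for all bounded $f\ge0$;
\item[(iii)] $t_{\rm mix}(\epsilon)\le C_*\,n\log(n/\epsilon)$ for all $\epsilon\in(0,1/2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Linearizing (ii) gives $P(\mu)\le C_*$. If the fields are bounded, every single-site conditional law is a bounded perturbation of $\omega$. Then (ii), the Holley--Stroock principle and the logarithmic Sobolev inequality on the sphere give $\Ent_\mu g^2\le C\sum_v\mu[|\nabla_vg|^2]$ with $C$ independent of $n$. So the Langevin dynamics also converges at a rate independent of $n$.
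\end{remark}

\subsection{Sharpness of the threshold}

A sequence of graphs is \emph{locally tree-like} if, for each $R$, the fraction of vertices whose ball of radius $R$ is a tree tends to one.

\begin{theorem}\label{th:converse}
For every $N\ge2$ there is $\Delta_0$ such that the following holds for $\Delta\ge\Delta_0$ and $\beta\ge\beta_c$. If $\mu_k$ is the zero-field ferromagnet on a locally tree-like sequence of $\Delta$-regular graphs, then $P(\mu_k)\to\infty$.
\end{theorem}

A uniformly random $\Delta$-regular graph has a tight number of cycles of each fixed length. With probability tending to one, it has no ball of a given radius with excess two or more \cite{Wormald}. Since $r\ge1$ for large $\Delta$, the two theorems give the following.

\begin{corollary}
Let $\Delta$ be sufficiently large and let $G$ be a uniformly random $\Delta$-regular graph on $n\to\infty$ vertices. If $\beta<\beta_c$, then with probability tending to one (i)--(iii) hold simultaneously for all fields and all $(Q_{uv})$. If $\beta\ge\beta_c$, the Poincar\'e constant of the zero-field ferromagnet tends to infinity in probability.
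\end{corollary}

\section{Influence on trees}\label{sec:tree}

On a tree the matrices $Q_{uv}$ can be removed by rotating each spin, so in this section $Q_{uv}=I$.

For a probability measure $\nu$ on $\Sp$, the \emph{message} sent across an edge is
\[
M_\nu(x)=\log\int e^{\beta x\cdot y}\,\nu(dy).
\]
When $\nu\propto e^\Lambda\omega$ we write $M_\Lambda$. We write $\E_{\Lambda,z}$, $\Cov_{\Lambda,z}$ and $\Var_{\Lambda,z}$ for moments under the law proportional to $e^{\Lambda(y)+z\cdot y}\omega(dy)$. Up to an additive constant, the derivative of $M_\Lambda$ when $\Lambda$ moves in the direction $\delta$ is
\[
T_\Lambda\delta(x)=\E_{\Lambda,\beta x}[\delta].
\]
We measure the linear part of $\Lambda$, its nonlinear part and its total size by
\[
t(\Lambda)=\min\{|\ell(\Lambda)|,1\},\qquad
\alpha(\Lambda)=\|\Lambda^\perp_{\rm even}\|+\|\Lambda^\perp_{\rm odd}\|^2,\qquad
q(\Lambda)=t(\Lambda)^2+\alpha(\Lambda).
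\]
The odd part is squared because, by symmetry, it affects transmission only at second order.

\begin{lemma}\label{lem:edge}
There are $c\in(0,1/2]$, $C\ge1$ and $\beta_0>0$, depending only on $N$, such that the following holds for $\beta\le\beta_0$. For every probability measure $\nu$, both $\|M_\nu^\perp\|$ and $\|(M_\nu^\perp)_{\rm even}\|$ are at most $C\beta^2$. If $\alpha(\Lambda)\le1$, then with $t,\alpha,q$ evaluated at $\Lambda$ and $\rho=\rho(\beta)$,
\begin{gather}
\|(M_\Lambda^\perp)_{\rm even}\|\le C\beta^2q,\qquad \|M_\Lambda^\perp\|\le C\beta^2\sqrt q,\label{eq:msg}\\
|\ell(T_\Lambda\delta)|\le\rho\big\{(1-ct^2+C\alpha)|\ell(\delta)|+C\sqrt q\,\|\delta^\perp\|\big\},\label{eq:lin}\\
\|(T_\Lambda\delta)^\perp\|\le C\beta^2\big\{\sqrt q\,|\ell(\delta)|+\|\delta^\perp\|\big\}.\label{eq:nonlin}
\end{gather}
\end{lemma}

The term $-ct^2$ in \eqref{eq:lin} is the weakening caused by a field. The term $C\alpha$ is the possible amplification caused by anisotropy.

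Now consider a rooted tree of maximum degree at most $\Delta$ and depth at most $R$. Vertices of depth $R$ are \emph{boundary} vertices. The others are \emph{interior} vertices and carry fixed, arbitrary fields $h_v$. A \emph{boundary assignment} attaches a probability measure $\nu_u$ to each boundary vertex $u$; a point mass represents a pinned spin. For interior $v$ define
\begin{equation}\label{eq:rec}
\Lambda_v(y)=h_v\cdot y+\sum_{w\text{ child of }v}M_w(y),
\end{equation}
where $M_w=M_{\nu_w}$ for a boundary vertex and $M_w=M_{\Lambda_w}$ otherwise. The law of the root spin is proportional to $e^{\Lambda_{\rm root}}\omega$. The \emph{influence} of a boundary vertex $u$ is
\[
\mathcal I_u=\sup\osc(\Lambda_{\rm root}-\Lambda'_{\rm root}),
\]
where the supremum is over all pairs of assignments that differ only at $u$.

\begin{lemma}\label{lem:tree}
There is $\Delta_0(N)$ such that for $\Delta\ge\Delta_0$ and $\lambda\in(0,1)$ there is $K=K(N,\Delta,\lambda)$ with the following property. Whenever $b\rho(\beta)\le\lambda$ and $R\ge2$, for every tree as above and all fields,
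\[
\sum_u\mathcal I_u\le K\lambda^R.
\]
In particular, $\osc(\Lambda_{\rm root}-\Lambda'_{\rm root})\le K\lambda^R$ for any two assignments.
\end{lemma}

The supremum is taken separately for each $u$. This is the form needed on graphs, where the boundary spins will be revealed one after another.

\section{Proofs}\label{sec:proofs}

By Proposition~\ref{prop:basic}, if $\Delta$ is large and $\beta\le\beta_c$ then
\begin{equation}\label{eq:small}
\beta b\le2N,\qquad N\rho(\beta)\le\beta\le2N\rho(\beta).
\end{equation}
So in this range $\beta$ can be made smaller than any constant depending only on $N$ by increasing $\Delta_0$.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
In this proof $C$ may change from line to line. Write $u=\ell(\Lambda)$, $a=\|\Lambda^\perp_{\rm even}\|$ and $o=\|\Lambda^\perp_{\rm odd}\|$. Additive constants in $\Lambda$ play no role.

\emph{Step 1: Two perturbation bounds.} Let $\Theta(\Lambda)$ be an average of joint cumulants, of order two or three, of fixed functions bounded by one, each taken under the law $\E_{\Lambda,z}$ for some $z$. The directional derivatives of $\Theta$ in $\Lambda$ are averages of higher cumulants. Hence, at every $\Lambda$,
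\[
|\Theta|\le C,\qquad |\partial_f\Theta|\le C\|f\|,\qquad |\partial_f\partial_g\Theta|\le C\|f\|\|g\|.
\]
Using the second bound when $|u|\le1$ and the first when $|u|>1$, we get
\begin{equation}\label{eq:P1}
|\Theta(\Lambda)-\Theta(0)|\le C\sqrt q.
\end{equation}

Suppose in addition that $\Theta$ is unchanged when $\Lambda(y)$ is replaced by $\Lambda(-y)$. Its restriction to odd functions is then even, so its derivative at $0$ in odd directions vanishes. Thus $|\partial_g\Theta(f)|\le C\min\{\|f\|,1\}\|g\|$ for odd $f$ and $g$. Removing first $\Lambda^\perp_{\rm even}$, then $\Lambda^\perp_{\rm odd}$, then the linear part, gives
\begin{equation}\label{eq:P2}
|\Theta(\Lambda)-\Theta(u\cdot y)|\le C\{a+o(t+o)\},\qquad |\Theta(\Lambda)-\Theta(0)|\le Cq.
\end{equation}

\emph{Step 2: Messages.} By Taylor's formula,
\[
M_\Lambda(x)=\beta x\cdot\E_{\Lambda,0}[y]+\beta^2\Theta_x(\Lambda),\qquad
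\Theta_x(\Lambda)=\int_0^1(1-s)\Var_{\Lambda,s\beta x}(x\cdot y)\,ds.
\]
The same formula holds for any probability measure $\nu$, which proves the first assertion. The number $\Theta_x(0)$ does not depend on $x$, and $\Theta_x+\Theta_{-x}$ is invariant under reflection of $\Lambda$. So \eqref{eq:P1} and \eqref{eq:P2} give \eqref{eq:msg}.

\emph{Step 3: The linear part of $T_\Lambda\delta$.} For a smooth function $g$ on the closed unit ball, the divergence theorem gives $\ell(g)=\avg_{|z|\le1}\nabla g(z)$. Therefore
\[
\ell(T_\Lambda\delta)=\beta\avg_{|z|\le1}\Cov_{\Lambda,\beta z}(y,\delta).
\]
The linear part of $\delta$ contributes $\beta B(\Lambda)\ell(\delta)$, where $B(\Lambda)=\avg_z\Cov_{\Lambda,\beta z}(y)$ is reflection invariant. By Proposition~\ref{prop:avg} and \eqref{eq:P2}, and since $\beta\le2N\rho$ for small $\beta$,
\[
\|\beta B(\Lambda)\|_{\rm op}\le\rho(1-c_0t^2)+C\rho\{a+ot+o^2\}\le\rho(1-c_0t^2/2+C\alpha).
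\]
The operator $T_0$ is self-adjoint in $L^2(\omega)$ and multiplies linear functions by $\rho$, so $\ell(T_0\delta^\perp)=0$. By \eqref{eq:P1}, the part $\delta^\perp$ contributes at most $C\beta\sqrt q\,\|\delta^\perp\|$. This proves \eqref{eq:lin}.

\emph{Step 4: The nonlinear part of $T_\Lambda\delta$.} Taylor's formula writes $T_\Lambda\delta(x)$ as an affine function of $x$ plus $\beta^2$ times a weighted average of third cumulants of $(\delta,x\cdot y,x\cdot y)$. Hence $\|(T_\Lambda\delta^\perp)^\perp\|\le C\beta^2\|\delta^\perp\|$. If $\delta$ is linear then $(T_0\delta)^\perp=0$, and \eqref{eq:P1} gives $\|(T_\Lambda\delta)^\perp\|\le C\beta^2\sqrt q\,|\ell(\delta)|$. This proves \eqref{eq:nonlin}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Here $c$ and $C$ are the constants of Lemma~\ref{lem:edge}. The \emph{height} of a vertex is $R$ minus its depth. Until Step~5, we consider only non-root vertices, which have at most $b$ children.

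\emph{Step 1: Linearization.} Along $\nu_u^s=(1-s)\nu_u+s\nu_u'$ we have
\[
\partial_sM_{\nu_u^s}(x)=\frac{\int e^{\beta x\cdot y}\,(\nu_u'-\nu_u)(dy)}{\int e^{\beta x\cdot y}\,\nu_u^s(dy)}.
\]
This equals $\beta x\cdot\int y\,(\nu_u'-\nu_u)(dy)+O(\beta^2)$. So for some $C_2=C_2(N)$ it belongs to
\[
\mathcal D=\{\delta:\ |\ell(\delta)|\le C_2\beta,\ \|\delta^\perp\|\le C_2\beta^2\}.
\]
Given an assignment and $\delta\in\mathcal D$, put $\delta_{u,v}=\delta$ if $v$ is the parent of $u$. Put $\delta_{u,v}=T_{\Lambda_w}\delta_{u,w}$ if $u$ lies below an interior child $w$ of $v$. By the chain rule, $\delta_{u,v}$ is, up to a constant, the derivative of $\Lambda_v$ when $M_u$ moves in the direction $\delta$.

Fix a nonempty family $\mathcal N$ of assignments and define
\[
X_v=\sum_{u\text{ below }v}\sup|\ell(\delta_{u,v})|,\qquad Y_v=\sum_{u\text{ below }v}\sup\|\delta_{u,v}^\perp\|,
\]
where each supremum is over $\mathcal N$ and $\mathcal D$.

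\emph{Step 2: The weights.} For interior $v$ let $t_v=\sup_{\mathcal N}t(\Lambda_v)$. Put $e_u=2$ for boundary vertices, and for interior $v$ put
\[
\bar e_v=\frac1b\sum_{w\text{ child of }v}e_w,\qquad e_v=t_v^2+\frac{\bar e_v}2.
\]
By induction $\bar e_v\le2$ and $e_v\le2$. Also $\bar e_v\le2e_v$. We claim that there is $C_1=C_1(N)$ such that, for every assignment in $\mathcal N$,
\begin{equation}\label{eq:alpha}
\alpha(\Lambda_v)\le C_1\beta\bar e_v,\qquad q(\Lambda_v)\le e_v.
\end{equation}
Suppose that this holds at the interior children of $v$. By \eqref{eq:rec}, Lemma~\ref{lem:edge} and the Cauchy--Schwarz inequality,
\[
\alpha(\Lambda_v)\le C\beta^2\sum_we_w+\Big(C\beta^2\sum_w\sqrt{e_w}\Big)^2\le(C\beta^2b+C^2\beta^4b^2)\,\bar e_v.
\]
By \eqref{eq:small} this is at most $C_1\beta\bar e_v$, with $C_1=2NC+4N^2C^2$. For small $\beta$ we have $C_1\beta\le1/2$. Then $\alpha(\Lambda_v)\le1$ and $q(\Lambda_v)\le e_v$, which closes the induction.

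\emph{Step 3: The invariant bound.} Let $\zeta_k$ be the maximum of $t_v^2-\inf_{\mathcal N}t(\Lambda_v)^2$ over vertices of height $k$, or zero if there are none. Put
\[
\eta=c/4,\qquad D=4NC,\qquad A_1=4NC_2,\qquad A_{k+1}=\lambda(1+\zeta_k)A_k.
\]
We prove that every vertex $v$ of height $k\ge1$ satisfies
\begin{equation}\label{eq:inv}
X_v\le A_k(1-\eta\bar e_v),\qquad Y_v\le A_kD\beta\sqrt{\bar e_v}.
\end{equation}

A vertex of height one has $b\bar e_v/2$ children. Hence $X_v\le2NC_2$ and $Y_v\le NC_2\beta\bar e_v$, and \eqref{eq:inv} follows because $\eta\bar e_v\le1/4$.

Let $v$ have height $k+1$. By \eqref{eq:lin}, \eqref{eq:alpha} and the induction hypothesis, a child $w$ contributes to $X_v$ at most $\rho(1+\zeta_k)A_k$ times
\[
(1-ct_w^2+CC_1\beta\bar e_w)(1-\eta\bar e_w)+CD\beta\sqrt{e_w\bar e_w}.
\]
Here we used $1-ct_w^2\ge1/2\ge c$ to extract the factor $1+\zeta_k$. Since $c(1-\eta\bar e_w)\ge2\eta$ and $\bar e_w\le2e_w$, the last display is at most
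\[
1-2\eta t_w^2-\eta\bar e_w+(2CC_1+2CD)\beta e_w=1-\{2\eta-(2CC_1+2CD)\beta\}e_w.
\]
For small $\beta$ this is at most $1-\eta e_w$. Summing over at most $b$ children gives
\[
X_v\le\rho(1+\zeta_k)A_k\,b(1-\eta\bar e_v)\le A_{k+1}(1-\eta\bar e_v).
\]

Next, by \eqref{eq:nonlin}, if $\sqrt2D\beta\le1$ then
\[
Y_v\le C\beta^2\sum_w(\sqrt{e_w}X_w+Y_w)\le2C\beta^2A_k\sum_w\sqrt{e_w}\le2C\beta^2bA_k\sqrt{\bar e_v}.
\]
By \eqref{eq:small}, $\beta b\le2N\rho b\le2N\lambda$. So $Y_v\le A_{k+1}D\beta\sqrt{\bar e_v}$, and \eqref{eq:inv} is proved.

\emph{Step 4: Bounding $\zeta_k$.} First let $\mathcal N$ consist of a single assignment. Then every $\zeta_k$ is zero, and $X_v\le A_1\lambda^{k-1}$. Applying this at each point of the segment between two arbitrary assignments and integrating, we obtain
\[
|\ell(\Lambda_v)-\ell(\Lambda_v')|\le A_1\lambda^{k-1}
\]
at height $k$. Now let $\mathcal N$ be the family of all assignments. The last bound gives $\zeta_k\le2A_1\lambda^{k-1}$, and hence
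\[
A_k\le A_1e^{2A_1/(1-\lambda)}\lambda^{k-1}.
\]

\emph{Step 5: The root.} The operators $T_\Lambda$ are Markov and do not increase oscillation. Interpolating $\nu_u$ alone and summing over $u$ gives
\[
\sum_u\mathcal I_u\le\sum_{w\text{ child of the root}}2(X_w+Y_w)\le4\Delta A_{R-1}\le K\lambda^R
\]
for a suitable $K$. The last assertion of the lemma follows by changing the boundary measures one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\lambda=b\rho(\beta)<1$ and let $K$ be given by Lemma~\ref{lem:tree}. Choose $R\ge2$ and then $L>R$ so that
\begin{equation}\label{eq:RL}
K\lambda^R\le\tfrac18,\qquad 8\Delta^RK\lambda^L\le\tfrac14.
\end{equation}
Fix $G\in\mathcal G(\Delta,L)$ and $(Q_{uv})$. Define
\[
\kappa=\sup\big|\E[F\mid\sigma_v=x]-\E[F\mid\sigma_v=x']\big|.
\]
The supremum is over all models \eqref{eq:model} on subgraphs $G_1\subset G$, with any fields and any coupling in $[0,\beta]$, over all $v,x,x'$, and over all $F=\sum_ua_u\cdot\sigma_u$ with $|a_u|\le1$. Clearly $\kappa\le2n$. We first show that $\kappa\le4\Delta^R$.

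\emph{Step 1: Revealing a separating set.} Fix the data in the supremum. The ball of radius $L$ around $v$ in $G_1$ has excess at most $r$. By repeatedly deleting from a cycle a vertex other than $v$, we find a set $U\not\ni v$ in this ball, with $|U|\le r$, whose removal leaves the ball acyclic. The ball $\mathcal T$ of radius $L$ around $v$ in $G_1-U$ is then a tree. At most $2r$ edges join $U$ to $\mathcal T$, since their number minus $|U|$ is at most the excess.

List the vertices of $U$, followed by the vertices of depth $R$ in $\mathcal T$, as $z_1,\dots,z_m$. Then $m\le2\Delta^R$. These vertices separate the rest of $G_1$ from the set $W$ of vertices of depth less than $R$ in $\mathcal T$, and $|W|\le\Delta^R$. So, given $\sigma_{z_1},\dots,\sigma_{z_m}$, changing $\sigma_v$ changes the conditional mean of $F$ by at most $2\Delta^R$.

Let $p_j^x$ be the law of $\sigma_{z_j}$ given $\sigma_v=x$ and $\sigma_{z_1},\dots,\sigma_{z_{j-1}}$. Let
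\[
g_j(y)=\E[F\mid\sigma_v=x',\sigma_{z_1},\dots,\sigma_{z_{j-1}},\sigma_{z_j}=y].
\]
Conditioning preserves the class of models, so $\osc g_j\le\kappa$. Replacing $p_j^{x'}$ by $p_j^x$ for $j=1,\dots,m$ in turn gives
\begin{align}
\big|\E[F\mid\sigma_v=x]-\E[F\mid\sigma_v=x']\big|
&\le2\Delta^R+\sum_j\E_x\Big|\int g_j\,d(p_j^x-p_j^{x'})\Big|\notag\\
&\le2\Delta^R+\kappa\sum_j\E_x\|p_j^x-p_j^{x'}\|_{\rm TV},\label{eq:hybrid}
\end{align}
where $\E_x$ averages over the earlier spins given $\sigma_v=x$.

\emph{Step 2: The total variation terms.} Fix the earlier spins, and let $\Gamma^y$ be the log-density of $\sigma_v$ given these and $\sigma_{z_j}=y$. By Bayes' formula, $\log(dp_j^x/dp_j^{x'})(y)$ equals $\Gamma^y(x)-\Gamma^y(x')$ plus a constant. Therefore
\[
\|p_j^x-p_j^{x'}\|_{\rm TV}\le D_j:=\sup_{y,y'}\osc(\Gamma^y-\Gamma^{y'}).
\]
We use the following elementary fact. If each density in a family has log-ratio to a fixed density of oscillation at most $\theta$, then any mixture of them has log-ratio of oscillation at most $2\theta$.

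Suppose that $z_j\in U$. The conditional law of $\sigma_v$ is a mixture of laws obtained by fixing all spins in $U$ and all spins of depth $L$ in $\mathcal T$. Compare each of these with one fixed law of the same kind. Changing the spins of depth $L$ costs at most $K\lambda^L$ in oscillation, by Lemma~\ref{lem:tree}. Changing the spins in $U$ costs at most $4\beta$ for each of at most $2r$ edges. Hence
\[
D_j\le4(8\beta r+K\lambda^L).
\]

Suppose instead that $z_j$ has depth $R$. All spins in $U$ are then fixed, and act as fields on $\mathcal T$. Let $\tilde\Gamma^y$ be the log-density of $\sigma_v$ in the model on $\mathcal T$ alone, with these fields and the same conditioning. Delete the conditioned vertices of $\mathcal T$ and their descendants, absorbing them into the fields of their parents. Lemma~\ref{lem:tree} at depth $L$, together with the fact about mixtures, gives $\osc(\Gamma^y-\tilde\Gamma^y)\le2K\lambda^L$.

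Now $\tilde\Gamma^y$ and $\tilde\Gamma^{y'}$ are root log-densities of $\mathcal T$ truncated at depth $R$, for two assignments that differ only at $z_j$. Indeed, earlier vertices carry point masses, and later vertices carry the laws induced by their own subtrees. Thus
\[
D_j\le\mathcal I_{z_j}+4K\lambda^L.
\]
The numbers $\mathcal I_{z_j}$ depend on the revealed spins only through $\sigma_U$. For each value of $\sigma_U$, their sum is at most $K\lambda^R$.

By \eqref{eq:small} and the definition of $r$, we have $32\beta r^2\le1/8$. With \eqref{eq:RL} this gives
\[
\sum_j\E_xD_j\le32\beta r^2+K\lambda^R+4mK\lambda^L\le\tfrac12.
\]
So \eqref{eq:hybrid} yields $\kappa\le2\Delta^R+\kappa/2$, that is, $\kappa\le4\Delta^R$.

\emph{Step 3: Covariance.} For a unit vector $e$,
\[
|\Cov(e\cdot\sigma_v,F)|=|\Cov(e\cdot\sigma_v,\E[F\mid\sigma_v])|\le\kappa/2.
\]
Optimizing over the $a_u$ shows that each row of the covariance matrix has $\ell^1$-norm at most $\chi:=2\sqrt N\Delta^R$. The matrix is symmetric, so its operator norm is at most $\chi$. This holds for all fields and all couplings in $[0,\beta]$, and proves (i).

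\emph{Step 4: Entropy.} Let $J$ be the block matrix with blocks $\beta Q_{uv}$ on edges and $\beta\Delta I$ on the diagonal. Then $0\preceq J\preceq2\beta\Delta I$. Since $|\sigma|^2=n$, the density of $\mu$ is proportional to $\exp(\sigma^TJ\sigma/2+h\cdot\sigma)$.

Let $\nu=f\mu$ be a probability measure. Observe $Z_s=sJ^{1/2}\sigma+B_s$ for $s\in[0,1]$, where $B$ is an independent Brownian motion. Let $\mu_s$ and $\nu_s$ be the posteriors of $\sigma$ under the priors $\mu$ and $\nu$, with means $m(\mu_s)$ and $m(\nu_s)$. The measure $\mu_s$ has the form \eqref{eq:model}, with coupling $(1-s)\beta$ and fields $h+J^{1/2}Z_s$.

Put $\Phi(s)=\E_\nu H(\nu_s|\mu_s)$. In its own filtration, $Z$ has drift $J^{1/2}m(\nu_s)$ under the prior $\nu$ and $J^{1/2}m(\mu_s)$ under the prior $\mu$. The chain rule for relative entropy and Girsanov's theorem give
\[
H(\nu|\mu)=\Phi(s)+\frac12\int_0^s\E_\nu\big|J^{1/2}\{m(\nu_{s'})-m(\mu_{s'})\}\big|^2\,ds'.
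\]
By Step~3 applied to all linear tilts of $\mu_s$,
\[
\log\mu_s\big[e^{\theta\cdot(\sigma-m(\mu_s))}\big]\le\chi|\theta|^2/2 .
\]
The variational formula for entropy then gives $|m(\nu_s)-m(\mu_s)|^2\le2\chi H(\nu_s|\mu_s)$. Hence $\Phi'\ge-2\beta\Delta\chi\,\Phi$ almost everywhere, and
\[
H(\nu|\mu)\le e^{2\beta\Delta\chi}\Phi(1).
\]

The measure $\mu_1$ is a product. By tensorization, $\Phi(1)$ is at most the sum over $v$ of the expected relative entropies between the two conditional laws of $\sigma_v$ given $Z$ and the other spins. The law of $Z$ given $\sigma$ is the same under both priors. So the chain rule bounds the $v$th term by the corresponding quantity without $Z$, which is $\mu[\Ent_vf]$. This proves (ii) with constant $C_3=e^{2\beta\Delta\chi}$.

\emph{Step 5: Mixing.} Redrawing $\sigma_v$ lowers $H(f\mu|\mu)$ by exactly $\mu[\Ent_vf]$. By convexity and (ii), each step multiplies relative entropy by at most $1-1/(C_3n)$.

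After $\lceil n\log(2n/\epsilon)\rceil$ steps, every vertex has been chosen with probability at least $1-\epsilon/2$. Condition on a sequence of choices for which this happens. Given the past, the last draw at $v$ has density at most $e^{2\beta\Delta}$ with respect to the probability measure $\pi_v\propto e^{h_v\cdot y}\omega(dy)$. The product $\bigotimes_v\pi_v$ has density at most $e^{\beta\Delta n}$ with respect to $\mu$. So the resulting law has relative entropy at most $3\beta\Delta n$. By Pinsker's inequality, a further $O(C_3n\log(n/\epsilon))$ steps bring it within $\epsilon/2$ of $\mu$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Suppose that $P(\mu_k)\le P<\infty$ along a subsequence. Let $\Sigma$ be the $n\times n$ matrix with entries $\E[\sigma_u\cdot\sigma_v]$. It is positive semidefinite with unit diagonal. The spins are centered, so the Poincar\'e inequality applied to the coordinates of $\sum_va_v\sigma_v$ gives $\|\Sigma\|_{\rm op}\le P$. The entries of $\Sigma$ are nonnegative (Griffiths' first inequality): expand the exponential and note that all monomials have nonnegative integrals under $\omega$.

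\emph{Case 1: $\beta_c\le\beta\le1/(2\sqrt b)$.} For any $\Lambda$, the gradient of $x\mapsto\E_{\Lambda,\beta x}[\delta]$ has norm at most $\beta\osc\delta/2$. So $\osc T_\Lambda\delta\le\beta\osc\delta$, and by interpolation
\[
\osc(M_\Lambda-M_{\Lambda'})\le\beta\osc(\Lambda-\Lambda').
\]

Fix integers $1\le s<R$ and a vertex $v$ whose ball of radius $R$ is a tree. Condition on the spins at distance $R$ from $v$. The spins in the ball of radius $s$ then have density proportional to $\prod_we^{\Lambda_w(\sigma_w)}$ with respect to the zero-field model on that ball alone. Here $w$ ranges over the vertices at distance $s$, and $\|\Lambda_w\|\le\beta\Delta$.

For fixed $x,x'$, the variable $\xi=\Lambda_w(x)-\Lambda_w(x')$ depends on $b^{R-s}$ spins. Changing one of them changes $\xi$ by at most $4\beta^{R-s}$. Also $\E\xi=0$, because $\mu_k$ is invariant under the reflection that exchanges $x$ and $x'$. The Poincar\'e inequality gives
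\[
\E\xi^2\le4P(b\beta^2)^{R-s}\le4P\cdot4^{-(R-s)}.
\]
Averaging over $x$ and $x'$, we see that $\E\int|\Lambda_w-\int\Lambda_w\,d\omega|\,d\omega\to0$ as $R\to\infty$, uniformly in $k$ and $v$. The zero-field model on a tree has uniform single-site marginals. Therefore the law of the spins in the ball of radius $s$ tends to that model in total variation.

In that model $\E[\sigma_u\cdot\sigma_v]=\rho^d$ at distance $d$. So for large $R$,
\[
\sum_u\Sigma_{uv}\ge\sum_{d=1}^s\Delta b^{d-1}\rho^d-1\ge s-1.
\]
This holds for a fraction of the vertices $v$ that tends to one. Testing $\Sigma$ on the constant vector gives $P\ge s-1$. This is impossible, since $s$ is arbitrary.

\emph{Case 2: $\beta>1/(2\sqrt b)$.} Let $\mathsf A$ be the adjacency matrix and $\mathcal Z(\beta)$ the normalizing constant in \eqref{eq:model}. The function $\log\mathcal Z$ is convex and vanishes at zero, so
\[
\tr(\mathsf A\Sigma)=2(\log\mathcal Z)'(\beta)\ge2\beta^{-1}\log\mathcal Z(\beta).
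\]
Let $p=\omega\{y_1\ge1/2\}$. Test the Gibbs variational principle with independent spins, each uniform on this cap. This gives $\log\mathcal Z\ge n\{\beta\Delta/8-\log(1/p)\}$, and therefore
\[
n^{-1}\tr(\mathsf A\Sigma)\ge\Delta/4-4\sqrt\Delta\log(1/p).
\]

On the other hand, for even $j$ there are at most $2^j\Delta^{j/2}$ closed walks of length $j$ from a given vertex of the $\Delta$-regular tree. So $\tr\mathsf A^j\le n\{2^j\Delta^{j/2}+o(1)\}$. It follows that at most $n\{(2/3)^j+o(1)\}$ eigenvalues of $\mathsf A$ exceed $3\sqrt\Delta$. Since $0\preceq\Sigma\preceq PI$ and $\tr\Sigma=n$,
\[
n^{-1}\tr(\mathsf A\Sigma)\le3\sqrt\Delta+\Delta P\{(2/3)^j+o(1)\}.
\]
Let $k\to\infty$ and then $j\to\infty$. The two bounds contradict each other when $\sqrt\Delta>12+16\log(1/p)$.
\end{proof}

\section{A ratio of modified Bessel functions}\label{sec:bessel}

Let $\psi(u)=\log\int e^{u\cdot y}\,\omega(dy)$ for $u\in\R^N$. This function is even, and $\nabla\psi(u)=\rho(|u|)u/|u|$. Its derivatives of each positive order are cumulants of bounded variables, so they are bounded on $\R^N$. Throughout this section $t=\min\{|u|,1\}$.

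\begin{proposition}\label{prop:basic}
There are $c_1,\beta_1>0$, depending only on $N$, such that:
\begin{enumerate}
\item[(a)] $0\preceq\nabla^2\psi(u)\preceq(1/N-c_1t^2)I$ for all $u$;
\item[(b)] $\rho$ is strictly increasing, and $\beta/(2N)\le\rho(\beta)\le\beta/N$ for $\beta\le\beta_1$;
\item[(c)] $N/b<\beta_c\le2N/b$ whenever $2N/b\le\beta_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j_1<j_2<\cdots$ be the positive zeros of $J_{N/2-1}$. The product formula for Bessel functions \cite[Section 15.41]{Watson} gives
\[
\frac{\rho(s)}s=\sum_{k\ge1}\frac2{s^2+j_k^2},\qquad\sum_{k\ge1}\frac2{j_k^2}=\frac1N.
\]
So $\rho(s)/s$ is decreasing, which implies $\rho'(s)\le\rho(s)/s$. Moreover,
\[
\frac1N-\frac{\rho(s)}s\ge\frac{2s^2}{j_1^2(s^2+j_1^2)}\ge\frac{2\min\{s,1\}^2}{j_1^2(1+j_1^2)}.
\]
The eigenvalues of $\nabla^2\psi(u)$ are $\rho'(|u|)$ and $\rho(|u|)/|u|$. They are positive, being variances of nonconstant variables. This proves (a) and the monotonicity in (b). The remaining assertions follow because $\rho(s)/s$ increases strictly to $1/N$ as $s\downarrow0$.
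\end{proof}

The next estimate is the reason that the exact threshold is reached. Its right side equals $\rho(\beta)$ at $u=0$, with no error term.

\begin{proposition}\label{prop:avg}
There are $c_0,\beta_2>0$, depending only on $N$, such that for $\beta\le\beta_2$ and all $u\in\R^N$,
\[
0\preceq\beta\avg_{|z|\le1}\nabla^2\psi(u+\beta z)\preceq\rho(\beta)(1-c_0t^2)I.
\]
\end{proposition}

\begin{proof}
Write $\bar B(u)=\avg_z\nabla^2\psi(u+\beta z)$, which is positive semidefinite. On the unit sphere $\nabla\psi(\beta x)=\rho(\beta)x$, so the divergence theorem gives $\beta\bar B(0)=\rho(\beta)I$.

The function $\Psi(u)=\bar B(u)-\nabla^2\psi(u)$ is even. Since $z$ has mean zero and the derivatives of $\psi$ are bounded, Taylor's formula shows that $\Psi$ and its second derivatives are $O(\beta^2)$, uniformly in $u$. Hence $\|\Psi(u)-\Psi(0)\|_{\rm op}\le C\beta^2t^2$. By Proposition~\ref{prop:basic}(a),
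\[
\bar B(u)=\bar B(0)+\{\nabla^2\psi(u)-I/N\}+\{\Psi(u)-\Psi(0)\}\preceq\Big\{\frac{\rho(\beta)}\beta-(c_1-C\beta^2)t^2\Big\}I.
\]
Choose $\beta_2\le\beta_1$ with $C\beta_2^2\le c_1/2$. Since $\beta\ge N\rho(\beta)$, the claim holds with $c_0=Nc_1/2$.
\end{proof}

\end{document}
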